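# Soliton resolution for affine dKdV

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glick and Pylyavskyy proved that affine dKdV has $N$-soliton solutions when the vacuum is given by their wire ansatz. They conjectured that solitons emerge from generic localized data. For the same vacua, in every rank, we prove that every finitely supported perturbation splits into finitely many travelling waves and a remainder that tends uniformly to zero. Outside an explicit resonant set of parameters, it converges uniformly to one of their $N$-soliton solutions. At every resonant parameter this stronger statement fails.

## 1. Results

### The model

We recall the setting of [GP, §§2, 4, 5]. Fix $n\ge3$ and reduced words for nontrivial glides $u,v\in\hat S_n$ with $vu$ reduced. For $x\in\mathbb Z$ and $t\ge0$, the *cell* $(x,t)$ consists of a state $\mathbf y_x^t$ and a carrier $\mathbf q_x^t$. These are positive weights on the crossings of the cylindrical wiring diagrams of $u$ and $v$. Lusztig's braid moves turn $(\mathbf q_x^t,\mathbf y_x^t)$ into $(\mathbf y_x^{t+1},\mathbf q_{x+1}^t)$.

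The wires carry real parameters, numbered so that $\alpha_1\le\dots\le\alpha_n$. Chambers of the universal cover have labels $S\in\mathbb Z^n$, and we use the same letter for a chamber and its label. Stepping up across wire $l$ adds the basis vector $\varepsilon_l$. Going once round the cylinder adds $\mathbf 1=(1,\dots,1)$.

The bottom, left, right and top chambers at a crossing are
$$S,\quad S+\varepsilon_j,\quad S+\varepsilon_i,\quad S+\varepsilon_i+\varepsilon_j,\qquad\text{with }\alpha_i>\alpha_j .$$
The *wire ansatz* gives this crossing the vacuum weight $\alpha_i-\alpha_j$. Write $\mathbf w$ for the vacuum state.

The labels in cell $(x,t)$ are those of cell $(0,0)$ shifted by $xU-tV$, where $U,V\in\mathbb Z^n$ represent the trajectories $t(u),t(\tilde v)$ of [GP]. For $i>j$, wires $i$ and $j$ cross $U_i-U_j$ times in a state. Hence
$$U_1\le\dots\le U_n,\qquad U_1<U_n,\qquad U_i=U_j\ \text{ if }\alpha_i=\alpha_j, \tag{1}$$
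and likewise for $V$. We assume throughout that $U,V,\mathbf 1$ are linearly independent. Otherwise all solitons have the same speed and cannot separate.

A solution is *localized* if $\mathbf y_x^0=\mathbf w$ outside a window $0\le x<\ell$ and the carriers enter from the left with their vacuum weights. The weights in the window are arbitrary positive numbers.

### Solitons

Put
$$f(z)=\prod_l(\alpha_l-z),\qquad e_S(z)=\prod_l(\alpha_l-z)^{-S_l}.$$
A *pair* is $(b,c)$ with $\alpha_k<b<c<\alpha_{k+1}$ for some $k$ and $f(b)=f(c)$. For distinct pairs $(b_j,c_j)$, $1\le j\le N$, set
$$\tau(F)=\sum_{T\subseteq[N]}\ \prod_{\{i<j\}\subseteq T}Z_{ij}\prod_{j\in T}F_j,\qquad Z_{ij}=\frac{(b_i-b_j)(c_i-c_j)}{(b_i-c_j)(c_i-b_j)} .$$
The intervals $[b_j,c_j]$ are nested or disjoint, so $Z_{ij}>0$. Given $A_j>0$, let $\tau_S$ be the value of $\tau$ at $F_j=A_je_S(c_j)/e_S(b_j)$. The corresponding *$N$-soliton solution* has weights
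$$a=(\alpha_i-\alpha_j)\frac{\tau_S\,\tau_{S+\varepsilon_i+\varepsilon_j}}{\tau_{S+\varepsilon_i}\,\tau_{S+\varepsilon_j}}. \tag{2}$$
The speed of the $j$-th pair is
$$p_j=\log\frac{e_V(c_j)}{e_V(b_j)}\Big/\log\frac{e_U(c_j)}{e_U(b_j)} .$$

### Previous work

The main theorem of Glick and Pylyavskyy [GP, Theorem 1.2] says that (2) solves affine dKdV. They present it as a weaker goal than their Conjecture 1.1, that generic localized data break up into shape-preserving waves and radiation. Glick, Inoue and Pylyavskyy [GIP] constructed solitons for the tropicalization of one family of these systems.

Butler and Joshi [BJ] developed inverse scattering for the lattice potential KdV equation. Long-time results are known for several continuous-time equations, including Toda [KT], Boussinesq [CL] and Benjamin–Ono [GGM]. I know of no long-time result for general localized solutions of affine dKdV, for any $n$.

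### New results

Call the model *resonant at speed $p$* if $f=P\circ g$ for real polynomials with $\deg g\ge2$, and $pU_l-V_l$ depends only on $g(\alpha_l)$. Linear independence of $U,V,\mathbf 1$ then forces $\deg P\ge2$. So resonance never occurs when $n$ is prime, and for other $n$ it occurs only on a set of $\alpha$ of positive codimension.

**Theorem A.** *Let $\mathbf y$ be any localized solution.*

1. *If the model is not resonant, there is an $N$-soliton solution $\tilde{\mathbf y}$, with $N\ge0$, such that*
$$\lim_{t\to\infty}\ \sup_{x\in\mathbb Z}|\mathbf y_x^t-\tilde{\mathbf y}_x^t|=0 .$$
2. *In all cases there are a finite set $\Sigma\subset(0,\infty)$ and positive travelling-wave solutions $\mathbf w+Q_p(x-pt)$, $p\in\Sigma$, with $Q_p(\pm\infty)=0$, such that*
$$\lim_{t\to\infty}\ \sup_{x\in\mathbb Z}\Big|\mathbf y_x^t-\mathbf w-\sum_{p\in\Sigma}Q_p(x-pt)\Big|=0 .$$
3. *If the model is resonant, the conclusion of part 1 fails whenever the initial data differ from the vacuum in exactly one weight.*

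A resonant example is $n=4$, $u=s_1s_2s_3$, $v=s_2s_1s_0$, $\alpha=(-2,-1,1,2)$. Here $U-V=(0,1,1,0)$ and $g=z^2$.

The pairs in part 1 come from the zeros of explicit determinants $\Delta_k$ built from the initial data (§3). These pairs are defined in the resonant case too. Let the *mass* $M$ be the sum, over all crossings of the initial states, of the weight minus the vacuum weight.

**Theorem B.**

1. *Each pair produces a nonzero wave $Q_{p_j}$. Unless the data are the vacuum,*
$$\sum_{j=1}^N(c_j-b_j)>-M/n .$$
*Thus $N\ge1$ whenever $M\le0$, and $N$ is arbitrarily large when $M$ is sufficiently negative.*
2. *If $n=3$ and the $\alpha_l$ are distinct, every nonempty window carries a nonempty open set of data with $N=0$.*

So for wire-ansatz vacua the conjectured resolution holds for all localized data, not only generic data. By Theorem B(2), it must be read as allowing $N=0$. I do not treat vacua outside the wire ansatz, and I obtain no decay rate.

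### Method

We use eigenfunctions of Beals–Coifman type [BC] and the two triangular factorizations of Deift and Zhou [DZ]. Total positivity replaces self-adjointness, through Schoenberg's variation-diminishing principle; compare the Harnack property in [KO].

The key step, Proposition 10, is modelled on the Bers–Vekua similarity principle. It gives bounds uniform in $(x,t)$. We can then study limits of translates, in the spirit of Remling [R], without any local analysis at stationary points.

## 2. Preliminaries

Let $\mathbb H$ be the upper half-plane, and let $*$ denote complex conjugation of sets. For $z\in\mathbb H$ put $\theta_l=\arg(\alpha_l-z)^{-1}\in(0,\pi)$ and $\theta=\sum_l\theta_l=-\arg f$. Define
$$\Omega_k=\{(k-1)\pi<\theta<k\pi\}\quad(1\le k\le n),\qquad \Gamma_k=\{\theta=k\pi\}\quad(1\le k<n),$$
and $\Gamma=\bigcup_k\Gamma_k$.

All critical points of $f$ are real, so $f$ maps each $\Omega_k$ and $\Omega_k^*$ conformally onto a half-plane. Let $z_k(\lambda)$ be the root of $f=\lambda$ in $\Omega_k\cup\Omega_k^*$. For real $\lambda$ we take boundary values.

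The algebraic arc $\Gamma_k$ is a graph over $\operatorname{Im}z>0$. It runs from its *foot*, the critical point $\gamma_k\in[\alpha_k,\alpha_{k+1}]$, to infinity in a nonreal direction. Orient it upward, so that $\Omega_k$ is its left ($+$) side and $\Omega_{k+1}$ its right ($-$) side. The foot is *simple* if $\alpha_k<\alpha_{k+1}$.

Put
$$Y_k=\Gamma_k\cup\Gamma_k^*\cup(\alpha_k,\alpha_{k+1}),\qquad \mathbb R_k=\{\lambda:(-1)^k\lambda>0\},\qquad \mathcal B_k=f(\Gamma_k\cup\{\gamma_k\}).$$
Then $f$ maps $Y_k$ two-to-one onto $\mathbb R_k$, counting multiplicity. Near $Y_k$ there is a holomorphic involution $\sigma$ exchanging $z_k$ and $z_{k+1}$, with $\sigma z=\bar z$ on $\Gamma_k$. Write $\varphi^\sigma=\varphi\circ\sigma$ and $E_S=e_S^\sigma/e_S$.

For $S\in\mathbb R^n$ let
$$R_S(z)=\sum_l\frac{S_l}{\alpha_l-z}\Big/\sum_l\frac1{\alpha_l-z}.$$
Along a level curve of $|f|$ in $\mathbb H$,
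$$d\log|e_S|=-\operatorname{Im}R_S\,d\theta. \tag{3}$$

**Lemma 1.** *We have $\operatorname{Im}R_U<0$ in $\mathbb H$, and $e_U(c)/e_U(b)>1$ for every pair. The same holds for $V$. For $\lambda\ne0$,*
$$|e_U(z_k)|\le|e_U(z_{k+1})|,$$
*with equality only if $\lambda\in\mathcal B_k$.*

*Proof.* The sign of $\operatorname{Im}R_U$ is that of
$$\sum_{l<m}\frac{(U_l-U_m)\sin(\theta_l-\theta_m)}{|\alpha_l-z|\,|\alpha_m-z|},$$
which is negative by (1).

For a pair in $(\alpha_k,\alpha_{k+1})$, the numbers $\log\frac{b-\alpha_l}{c-\alpha_l}$ sum to zero. They are negative for $l\le k$ and positive for $l>k$. So their sum with coefficients $U_l-U_k$ is positive.

The set $\{|f|=|\lambda|\}$ in $\overline{\mathbb H}$ is a graph over $\{z\in\mathbb R:|f(z)|\le|\lambda|\}$, whose bounded complementary intervals are pairs. From left to right, $\theta$ and $|e_U|$ increase strictly along each arc, by (3), and $|e_U|$ jumps up across each pair. This gives the last claim. ∎

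The linear problem we shall use is the following relation at each crossing of weight $a$:
$$(\alpha_i-z)\chi_{\rm left}-(\alpha_j-z)\chi_{\rm right}=a\,\chi_{\rm top}. \tag{4}$$
The next lemma is the standard rational description of solitons.

**Lemma 2.** *Fix distinct pairs and $F\in[0,\infty]^N$. Consider rational functions $\Phi$, finite at $\infty$, whose only poles are at most simple ones at the $b_j$, and which satisfy*
$$\operatorname{Res}_{b_j}\Phi=(b_j-c_j)F_j\,\Phi(c_j). \tag{5}$$
*For $F_j=\infty$ this means $\Phi(c_j)=0$.*

*There is exactly one such function for each value of $\Phi(\infty)$. The one with $\Phi(\infty)=1$, written $\Phi(z;F)$, is continuous in $F$ and is a convex combination of the products $\prod_{j\in T}\frac{z-c_j}{z-b_j}$. For $F_j=A_je_S(c_j)/e_S(b_j)$, the functions $\Phi_S=\Phi(\cdot\,;F)$ satisfy (4) with the weights (2).*

*Proof.* Divide (5) by $1+F_j$. By Cauchy's determinant formula, the resulting linear system for the residues has determinant $\tau(F)/\prod_j(1+F_j)$. This is positive on all of $[0,\infty]^N$.

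The identity $Z_{ij}\frac{b_j-c_i}{b_j-b_i}=\frac{c_j-c_i}{c_j-b_i}$ shows that
$$\Phi(z;F)=\tau\Big(\big(F_j\tfrac{z-c_j}{z-b_j}\big)_j\Big)\Big/\tau(F).$$
In particular $\Phi_S(\alpha_l)=\tau_{S-\varepsilon_l}/\tau_S$.

For $\chi_S=\Phi_S$, the left side of (4) is finite at infinity and satisfies (5) for the top chamber. It is therefore a constant multiple of $\Phi_{\rm top}$. Setting $z=\alpha_j$ identifies the constant as (2). ∎

Define the *group velocity* $\nu=\operatorname{Im}R_V/\operatorname{Im}R_U$, a positive real-analytic function on $\mathbb H$. Call $\Gamma_k$ *flat of speed $p$* if $\nu\equiv p$ on it. Let $\Gamma^p$ be the union of these arcs.

**Lemma 3.** *$\Gamma^p$ is nonempty if and only if the model is resonant at speed $p$. In that case:*

- *$p$ is rational;*
- *near $\Gamma^p$, the function $E_{xU-tV}$ depends only on $x-pt$;*
- *the arcs of $\Gamma^p$ have distinct feet, where they are analytic and perpendicular to $\mathbb R$.*

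*Proof.* Let $s=pU-V$. Suppose that $f=P\circ g$ and that $S_l$ depends only on $g(\alpha_l)$. Grouping factors shows that $R_S\in\mathbb R(g)$, and that $e_S\in\mathbb R(g)$ if $S$ is integral.

In a resonant model, $g$ is real on some arc in $\mathbb H$, because $\deg g\ge2$. Then $f$ and $R_s$ are real on that arc. So it lies in some $\Gamma_k$, which is flat by analyticity.

Conversely, let $\Gamma^p\neq\emptyset$. By Lüroth's theorem, a subfield of $\mathbb R(z)$ containing $\mathbb R$ and a nonconstant polynomial is generated by a polynomial. So $\mathbb R(f,R_s)=\mathbb R(g)$ and $f=P\circ g$. The polynomial $g$ is real on $\Gamma^p$, so $\deg g\ge2$. By (1), $s_l=R_s(\alpha_l)$, and this depends only on $g(\alpha_l)$. Thus the model is resonant.

If $U_l$ also depended only on $g(\alpha_l)$, then $R_U$ would be real on $\Gamma^p$, contrary to Lemma 1. Hence $p=(V_l-V_m)/(U_l-U_m)$ for some $l,m$. If $x=pt$, then $e_{xU-tV}\in\mathbb R(g)$ is real on $\Gamma^p$, so $E_{xU-tV}=1$.

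Since $s\notin\mathbb R\mathbf 1$, the numbers $g(\alpha_l)$ take two distinct values $\beta_1,\beta_2$. Both $g-\beta_i$ divide $f$, so they are real-rooted. For a real-rooted polynomial, a multiple zero of the derivative is a zero of the polynomial. A multiple zero of $g'$ would thus be a zero of both $g-\beta_i$, which is impossible. So the critical points of $g$ are simple, which gives the last claim. ∎

## 3. Scattering

Fix a localized solution. A *wave function* with parameter $\lambda\ne0$ assigns numbers $\psi_S$ to the chambers of all cells, with
$$\psi_{S+\mathbf 1}=\lambda^{-1}\psi_S,\qquad \psi_{\rm left}=\psi_{\rm right}+a\,\psi_{\rm top}.$$
If $f(z)=\lambda$, the second relation is (4) for $\chi_S=\psi_S/e_S(z)$.

The values on a vertical cut form a *column* $(\Psi_h)$, indexed by the level $h=\sum_l S_l$. Moving left across a crossing at level $h$ applies the operator $X_h(a):\Psi_h\mapsto\Psi_h+a\Psi_{h+1}$, periodically in $h$. These operators satisfy Lusztig's relations. So wave functions correspond bijectively to their columns at the left end of $\mathbf y_0^0$, and we identify them with vectors in $\mathbb C^n$.

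A *staircase* is the bi-infinite wiring diagram formed by
$$\dots,\mathbf y_{x-2}^t,\ \mathbf y_{x-1}^t,\quad \mathbf q_x^{t-1},\dots,\mathbf q_x^0,\quad \mathbf y_x^0,\ \mathbf y_{x+1}^0,\dots .$$
Every state and every carrier lies on a staircase, and every staircase is vacuum near both ends. Its chambers are bounded, since $U\notin\mathbb Z\mathbf 1$.

Let $(T\Psi)_h=\Psi_{h+1}$. Let $L(\mathbf y)$ be the product of the operators $X_h(a)$ of a state $\mathbf y$ placed in cell $(0,0)$, multiplied on the right by $T^{-\sum U_l}$. Put
$$L=L(\mathbf w),\qquad G=L(\mathbf y_0^0)\cdots L(\mathbf y_{\ell-1}^0)\,L^{-\ell}.$$
The operator $G$ is a product of operators $X_h(\pm a)$, so $\det G=1$.

Let $e(z)$ be the wave function equal to $e_S(z)$ near the left end of every staircase. Then $Le(z)=e_U(z)^{-1}e(z)$, and $Ge(z)$ equals $e_S(z)$ near the right end. For distinct roots $z_i$, the vectors $e(z_i)$ form a basis, by Vandermonde's determinant. Let $(G_{ij})$ be the matrix of $G$ in this basis. Let $\Delta_k(\lambda)$ be its leading $k\times k$ minor, with $\Delta_0=\Delta_n=1$.

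Let $\Pi_k$ be the spectral projection of $L$ for its $k$ eigenvalues of largest modulus. By Lemma 1, these belong to $z_1,\dots,z_k$, and $\Pi_k$ is holomorphic on $\mathbb C\setminus(\mathcal B_k\cup\{0\})$ and real for real $\lambda$. The same is true of $\Delta_k=\det(\Pi_kG|_{\operatorname{ran}\Pi_k})$.

For large $\lambda$, the ratios $z_i/z_j$ approach the $n$-th roots of unity, and $e(z)_h=(-z)^{-h}(1+O(1/z))$. Also $(G\Psi)_h=\Psi_h+d_h\Psi_{h+1}+\cdots$, where $d_h$ is the contribution of the levels $\equiv h \pmod n$ to $M$. Fourier inversion gives
$$G_{ij}=\delta_{ij}-\frac1{nz_j}\sum_{h=0}^{n-1}d_h\,(z_i/z_j)^h+O(|z_j|^{-2}). \tag{6}$$

For a nonzero column, let $W$ be the sum, over one period, of the unsigned angles in $[0,\pi]$ between consecutive nonzero entries. For $z\in\mathbb H$, the columns of $e_S(z)$ and $e_S(\bar z)$ have $W=\theta(z)$.

**Lemma 4.** *Along a staircase, $W$ is nondecreasing from left to right.*

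*Proof.* Inserting $\Psi_h+a\Psi_{h+1}$ between $\Psi_h$ and $\Psi_{h+1}$ does not change the sum of angles, because $a>0$. Deleting $\Psi_h$ then cannot increase it. ∎

**Lemma 5.** *On $-\mathbb R_k$, the function $\Delta_k$ lies between two positive constants. It has no nonreal zeros, has finitely many real zeros, and tends to a positive limit as $\lambda\to0$.*

*Proof.* Let $(-1)^{k-1}\lambda>0$. The matrices $\wedge^kT^{\pm1}$ are entrywise nonnegative, and $\wedge^kX_h(a)$ is the identity plus $a$ times a nonnegative matrix. So, entrywise and with $C$ independent of $\lambda$,
$$0\le C^{-1}\wedge^kL\le\wedge^kL(\mathbf y_x^0)\le C\wedge^kL .$$
By Lemma 1, $\wedge^kL$ has a simple, strictly dominant eigenvalue $\mu$. It is positive by Perron–Frobenius. Hence $\wedge^k\Pi_k=\lim_m(\wedge^kL/\mu)^m\ge0$, and
$$\Delta_k=\mu^{-\ell}\operatorname{tr}\Big(\wedge^k\Pi_k\prod_{x=0}^{\ell-1}\wedge^kL(\mathbf y_x^0)\Big)\in[C^{-\ell},C^\ell].$$

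Suppose $\Delta_k(\lambda)=0$ with $\lambda$ nonreal. Then some nonzero wave function is a combination of the $e_S(z_i)$ with $i>k$ at the left end, and of those with $i\le k$ at the right end. By Lemma 1, one term dominates at each end. So $W>k\pi$ far to the left and $W<k\pi$ far to the right, contradicting Lemma 4.

Finally, $\Delta_k$ is algebraic on each half-plane. So it has finitely many zeros and a Puiseux expansion at $0$. By the bound just proved, the leading term is a positive constant. ∎

Each zero of $\Delta_k$ in $\mathbb R_k\setminus\mathcal B_k$ has two preimages $b<c$ in $(\alpha_k,\alpha_{k+1})$. **These pairs, over all $k$, are the pairs $(b_j,c_j)$ of Theorems A and B.**

Define $K_k=G\,(\Pi_kG|_{\operatorname{ran}\Pi_k})^{-1}$ on $\operatorname{ran}\Pi_k$. For $z\in\Omega_k\cup\Omega_k^*$ and $\lambda=f(z)$, put
$$\psi(z)=K_ke(z),\qquad \chi_S(z)=\psi_S(z)/e_S(z).$$
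The function $\chi_S$ is algebraic on each $\Omega_k$ and satisfies $\chi_S(\bar z)=\overline{\chi_S(z)}$. It is meromorphic across $\mathbb R$ away from the *special points* $\alpha_l,\gamma_k$, with poles only at the $b_j$.

By Cramer's rule,
$$\psi=e(z_k)+\sum_{i>k}\beta_ie(z_i)=G\Big(\chi_\infty e(z_k)+\sum_{i<k}\beta_ie(z_i)\Big),\qquad \chi_\infty:=\frac{\Delta_{k-1}}{\Delta_k}.$$
By (6), the coefficients $\beta_i$ and $\chi_\infty-1$ are $O(1/z)$. Lemma 1 therefore gives, on any fixed staircase,
$$\chi_S\to1\ \text{ at the left end},\qquad \chi_S\to\chi_\infty\ \text{ at the right end},\qquad \chi_S=1+O(1/z)\ \text{ as }z\to\infty. \tag{7}$$
The two limits are locally uniform on $\Omega_k$ together with all but finitely many of its real boundary points. The estimate is uniform along the staircase; in the finite middle part it follows from (4).

**Lemma 6.** *Near $Y_k$ there are holomorphic functions $\eta_S$ and a meromorphic function $r$, independent of $S$, such that*
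$$\chi_S=\eta_S\ \text{ on the }-\text{ side},\qquad \chi_S=\eta_S+rE_S\,\eta_S^\sigma\ \text{ on the }+\text{ side}. \tag{8}$$
*On $\Gamma_k$,*
$$1-|r|^2=\frac{\Delta_{k-1}\Delta_{k+1}}{|\Delta_k|^2}>0,\qquad r=G_{k+1,k}+O(z^{-2})\ \text{ as }z\to\infty. \tag{9}$$
*The function $r$ is holomorphic at a simple foot and has a pole at each $b_j\in Y_k$.*

*Proof.* By Lemma 5, $\Delta_{k\pm1}$ are positive on $\mathbb R_k$ and $K_{k+1}$ is holomorphic near it. Put $\eta_S=(K_{k+1}e(z))_S/e_S(z)$.

On the $+$ side, $\psi\in G\operatorname{ran}\Pi_{k+1}$ and $\Pi_{k+1}\psi=e(z)+r\,e(\sigma z)$, where $r=\beta_{k+1}$. This gives (8), and (6) gives the expansion of $r$.

Let $H$ be the Schur complement of the $\operatorname{ran}\Pi_{k-1}$ block in $\Pi_{k+1}G|_{\operatorname{ran}\Pi_{k+1}}$. It acts on the plane $\operatorname{ran}(\Pi_{k+1}-\Pi_{k-1})$. It is holomorphic near $\mathbb R_k$ and real on $\mathbb R_k$. Write $He(z)=H_1(z)e(z)+H_2(z)e(\sigma z)$. The coefficients are meromorphic, with poles at most at $\gamma_k$. On the $+$ side,
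$$H_1=\frac{\Delta_k}{\Delta_{k-1}},\qquad r=\frac{H_2}{H_1},\qquad H_1H_1^\sigma-H_2H_2^\sigma=\det H=\frac{\Delta_{k+1}}{\Delta_{k-1}}.$$
So $H_2\neq0$ at $b_j$, where $H_1=0$. On $\Gamma_k$ we have $H_i^\sigma=\overline{H_i}$, which gives (9). Since $|r|<1$ on $\Gamma_k$, there is no pole at a simple foot. ∎

The quotient $\eta_S^\sigma/\eta_S$ is meromorphic and has modulus one on $\Gamma_k$, so it is holomorphic near $\Gamma_k$. Using the principal logarithm, define
$$J_S=\operatorname{Log}\big(1+rE_S\,\eta_S^\sigma/\eta_S\big). \tag{10}$$
Then $\chi_{S,+}=e^{J_S}\chi_{S,-}$ on $\Gamma$, and
$$|\operatorname{Im}J_S|\le\arcsin|r|<\pi/2,\qquad |J_S|\le\mathcal J:=-\log(1-|r|).$$
The majorant $\mathcal J$ does not depend on $S$. It is $O(1/|z|)$ at infinity. It grows at most logarithmically at the feet, because $r$ is algebraic. Hence $\mathcal J\in L^4(\Gamma)$.

## 4. Zeros and poles

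**Lemma 7.** *On $\Omega_k$, we have $\psi_{S+\varepsilon_l}/\psi_S\in\mathbb H$ for chambers adjacent across wire $l$. Neither $\chi_S$ nor its boundary values on $\Gamma$ vanish in $\mathbb H$.*

*Proof.* Fix a staircase and a small open disc with closure in $\Omega_k$. By (7) and Lemma 4, every column has $W=\theta(z)$. By (7), the first claim holds on the disc for columns far to the right.

Suppose it holds just to the right of a crossing. The direction of $\psi_{\rm left}$ lies strictly between those of $\psi_{\rm right}$ and $\psi_{\rm top}$. So $\psi_{\rm top}/\psi_{\rm left}\in\mathbb H$, and the counterclockwise angles in the new column still sum to $\theta$. If the angle from $\psi_{\rm bottom}$ to $\psi_{\rm left}$ exceeded $\pi$, we would have $W<\theta$. Hence $\operatorname{Im}(\psi_{\rm left}/\psi_{\rm bottom})\ge0$ on the disc. This ratio is nonconstant by (7), so the inequality is strict by the open mapping theorem. Induction proves the first claim.

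Now take $z_0\in\Gamma_k$ and adjacent chambers $S$ and $S'=S+\varepsilon_l$. Put $q=e_{S'}\eta_{S'}/(e_S\eta_S)$. Then $q\in\mathbb H$ on the $-$ side and $e^{J_{S'}-J_S}q\in\mathbb H$ on the $+$ side. Since $|\operatorname{Im}(J_{S'}-J_S)(z_0)|<\pi$, the function $q$ omits an open sector near $z_0$. So it has neither a zero nor a pole there.

All $\eta_S$ therefore vanish to the same order at $z_0$. That order is zero, because $K_{k+1}e(z_0)\ne0$. ∎

On each $\Omega_k$, take the branch of $\log\chi_S$ that vanishes at infinity, and put $\xi_S=\pi^{-1}\operatorname{Im}\log\chi_S$. Define $\xi_\infty$ from $\chi_\infty$ in the same way. On $\mathbb R$ these are integer-valued step functions. Read from left to right, they drop at zeros and rise at poles. Let $I=\bigcup_j[b_j,c_j]$.

**Lemma 8.** *On $\mathbb R$, away from their jumps, $0\le\xi_S\le\xi_\infty$. Both vanish outside $I$.*

*Proof.* We have $\log\chi_\infty=\log\Delta_{k-1}-\log\Delta_k$, where each logarithm is real on the ray given by Lemma 5. That lemma shows that $\xi_\infty=0$ next to every $\alpha_l$. Since $\chi_\infty$ has poles only at the $b_j$ and zeros only at the $c_j$, we get $\xi_\infty=0$ off $I$.

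By Lemma 7, with the branch fixed by letting $z\to\infty$,
$$0<\xi_{S+\varepsilon_l}-\xi_S+\theta_l/\pi<1 .$$
Let $z$ tend to a point of $(\alpha_k,\alpha_{k+1})$ outside a countable exceptional set. We obtain
$$\xi_{S+\varepsilon_l}\le\xi_S\quad(l\le k),\qquad \xi_{S+\varepsilon_l}\ge\xi_S\quad(l>k). \tag{11}$$
Put $\Lambda(S)=\sum_{j\le k<i}(S_i-S_j)$. Then $\Lambda(\mathbf 1)=0$ and $\Lambda(U)>0$. So $\Lambda$ tends to $-\infty$ at the left end of a staircase and to $+\infty$ at the right end.

At its right corner, a chamber $S$ has neighbours $S+\varepsilon_i$ and $S-\varepsilon_j$ with $i>j$. Either $i>k$ or $j\le k$. By (11), some neighbour therefore has larger $\Lambda$ and no smaller $\xi$. Iterating leads to the right end, so $\xi_S\le\xi_\infty$ by (7).

At its left corner, $S$ has neighbours $S+\varepsilon_j$ and $S-\varepsilon_i$ with $i>j$. One of them has smaller $\Lambda$ and no larger $\xi$. Iterating gives $\xi_S\ge0$.

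If $z<\alpha_1$ or $z>\alpha_n$, then (11) holds with $k=0$ or $k=n$. So $\xi$ is monotone and periodic along each column. It is therefore constant on the staircase, and zero by (7). ∎

**Lemma 9.** *The poles of $\chi_S$ at the $b_j$ are at most simple. There are constants $A_j>0$, independent of $S$, with*
$$\operatorname{Res}_{b_j}\chi_S=(b_j-c_j)A_j\frac{e_S(c_j)}{e_S(b_j)}\chi_S(c_j).$$

*Proof.* Drop the index $j$, and write $r\sim\rho(z-b)^{-m}$ with $\rho\ne0$ and $m\ge1$. By (8), it suffices to show that $m=1$ and $\rho<0$.

Let $S$ go to the left end of a staircase. The vector $K_{k+1}e(z)-e(z)$ is a combination of the $e(z_i)$ with $i>k+1$. So, by Lemma 1, $\eta_S\to1$ uniformly on small circles about $b$ and $c$, and hence inside them.

The number $\epsilon=E_S(b)^{1/m}>0$ is exponentially small in $|x|$, while $E_S'/E_S=O(|x|)$. Thus (8) gives
$$\chi_S(b+\epsilon\omega)\to1+\rho\,\omega^{-m},$$
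locally uniformly for $\omega\ne0$.

Zeros of $\chi_S$ near $b$ are real, by Lemma 7. They lie to the right of $b$: eventually $\xi_S=0$ at a fixed point just left of $b$, and a zero between that point and $b$ would make $\xi_S$ negative. By Hurwitz's theorem, every root of $\omega^m=-\rho$ is positive. So $m=1$ and $\rho<0$. ∎

## 5. A factorization uniform in space and time

For $J\in L^4(\Gamma)$ define
$$\mathcal C[J](z)=\frac1{2\pi i}\int_\Gamma\frac{J(s)\,ds}{s-z}+\overline{\frac1{2\pi i}\int_\Gamma\frac{J(s)\,ds}{s-\bar z}} .$$
This function is real on $\mathbb R$. By the Plemelj–Privalov formula, it has jump $J$ almost everywhere on $\Gamma$.

Let $d(z)=\operatorname{dist}(z,\Gamma\cup\Gamma^*)$. Hölder's inequality gives
$$|\mathcal C[J](z)|\le C\|J\|_4\,d(z)^{-1/4}. \tag{12}$$
Since the arcs are algebraic, $d^{-1/4}$ is locally square integrable in the plane, and its mean over a disc of radius $\varrho$ is $O(\varrho^{-1/4})$.

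**Proposition 10.** *Let $\delta_S=\exp\mathcal C[J_S]$. For every chamber of every cell,*
$$\chi_S=\delta_S\,\Phi(\cdot\,;F(S)),\qquad F_j(S)=A_j\frac{e_S(c_j)\,\delta_S(c_j)}{e_S(b_j)\,\delta_S(b_j)} .$$

*Proof.* Put $\phi=\chi_S/\delta_S$. By Lemma 7 and continuity from infinity, $\log\chi_S$ jumps by exactly $J_S$ across $\Gamma$. So $\log\phi$ is holomorphic in $\mathbb H$, with boundary imaginary part $\pi\xi_S$. Away from the special points, $\phi$ is meromorphic, has finitely many zeros, and has poles only at the $b_j$.

*At infinity.* The function $\log|\phi|$ is harmonic near infinity. Averaging over discs of radius $|z|/2$ and using (7) and (12) shows that it tends to zero. So $\phi$ is holomorphic at infinity. The limit along $\mathbb R$ gives $\phi(\infty)=1$.

*At a special point $z_0$.* On a punctured disc, $\log|\phi|$ is harmonic and square integrable. So it is a multiple of $\log|z-z_0|$ plus a function harmonic on the disc. Thus $\phi$ is meromorphic at $z_0$. Its order is $1/\pi$ times the change of $\arg\phi$ along a small counterclockwise half-circle in $\mathbb H$.

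At $z_0=\alpha_l$ this change is zero, by Lemma 8.

At a simple foot, (8) expresses $\chi_S$ on each side by a function holomorphic at $z_0$. So $\arg\chi_S$ changes by at least $-o(1)$ on each of the two pieces of the half-circle. The function $\operatorname{Im}\mathcal C[J_S]$ vanishes at both ends and jumps by $\operatorname{Im}J_S$ in between. So $\arg\phi$ changes by at least $-\pi/2-o(1)$. The order is an integer, hence nonnegative.

Thus $\phi$ is rational with poles only at the $b_j$. Lemmas 9 and 2 finish the proof. ∎

Since $|J_S|\le\mathcal J$, there is a constant independent of $S$ such that
$$\log^+|\chi_S|\le C(1+d^{-1/4}) \tag{13}$$
outside fixed neighbourhoods of the $b_j$.

Moreover, at a fixed nonspecial point of $\mathbb R\setminus I$, all $\chi_S$ lie between two positive constants. Apply (4) at such a point just to the right of $\alpha_j$. Both terms on its left side are then positive. So **all weights of all cells lie in a compact subset of $(0,\infty)$**.

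## 6. Limits, and the proof of Theorem A(1)

Consider a sequence of cells with $|x|+t\to\infty$ and $x/t\to p\in[-\infty,\infty]$. Fix a chamber $S^0$ of cell $(0,0)$ and put $S=S^0+xU-tV$.

Along a subsequence, $J_S$ converges weakly in $L^4$ to some $J$, and $F(S)$ converges in $[0,\infty]^N$ to some $F$. Then $|\operatorname{Im}J|\le\pi/2$, and off the arcs and poles
$$\chi_S\to\chi=e^{\mathcal C[J]}\,\Phi(\cdot\,;F).$$
Define
$$J^p=\mathbb 1_{\{\nu<p\}}\log(1-|r|^2),\qquad \delta^p=\exp\mathcal C[J^p].$$

**Lemma 11.** *Off $\Gamma^p$ we have $J=J^p$ almost everywhere. On $\Gamma^p$:*

- *$J=0$ if $x-pt\to-\infty$;*
- *$J=\log(1-|r|^2)$ if $x-pt\to+\infty$;*
- *if $x-pt$ is constant, then $E_S$ is constant along the sequence, and $\chi,J$ satisfy (8) and (10) with a function $\eta$ that is holomorphic near $\Gamma^p$ and near its simple feet.*

*Proof.* Let $D$ be a small disc about $z_0\in\Gamma_k$ in the coordinate $\log f$, with halves $D_\pm$. Put $\rho=rE_S$. By (8), the holomorphic functions $\eta_S$ and $\eta_S+\rho\eta_S^\sigma$ on $D$ are given by
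$$\eta_S=\begin{cases}\chi_S-\rho\chi_S^\sigma&\text{on }D_+,\\ \chi_S&\text{on }D_-,\end{cases}\qquad
\eta_S+\rho\eta_S^\sigma=\begin{cases}\chi_S&\text{on }D_+,\\ (1-rr^\sigma)\chi_S+\rho\chi_S^\sigma&\text{on }D_-.\end{cases}$$
If $\rho$ is uniformly bounded on $D_+$, then (13) and the sub-mean-value inequality for $\log^+|\cdot|$ show that the first family is normal on $D$. If $\rho$ is uniformly bounded on $D_-$, the second family is normal.

For $z\in D_+$, the mirror point $\overline{\sigma z}\in D_-$ lies on the same level curve of $|f|$. By (3),
$$\log|E_{xU-tV}(z)|=\int_z^{\overline{\sigma z}}(x-\nu t)\,|\operatorname{Im}R_U|\,d\theta .$$
At the mirror point, $\log|E_{xU-tV}|$ takes the opposite value.

If $\nu(z_0)>p$, then $\rho\to0$ boundedly on $D_+$. The first family shows that $\chi$ has no jump in $D$, so $J=0$ there.

If $\nu(z_0)<p$, then $\rho\to0$ boundedly on $D_-$. The second family gives $\chi_+=(1-|r|^2)\chi_-$, so $J=\log(1-|r|^2)$ there.

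Off $\Gamma^p$, the set $\{\nu=p\}$ is discrete in $\Gamma$. This proves the first claim.

Near $\Gamma^p$, Lemma 3 gives $\log|E_{xU-tV}|=(x-pt)\log|E_U|$, and $|E_U|>1$ on $D_+$. So the same argument handles $x-pt\to\pm\infty$. If $x-pt$ is constant, then $\rho$ is fixed. The functions $\eta_S$ then form a normal family near $\Gamma^p$ and on discs about its simple feet, and we pass to the limit in (8). ∎

**Proof of Theorem A(1).** Let $\tilde{\mathbf y}$ be the $N$-soliton solution with pairs $(b_j,c_j)$ and constants
$$\tilde A_j=A_j\,\delta^{p_j}(c_j)/\delta^{p_j}(b_j).$$
It suffices to show that every sequence of cells with $t\to\infty$ has a subsequence on which $\mathbf y_x^t-\tilde{\mathbf y}_x^t\to0$.

Choose a subsequence on which $x/t\to p$ and on which $\tilde F_j(S)=\tilde A_je_S(c_j)/e_S(b_j)$ converges in $[0,\infty]$, for every $j$ and $S^0$. There are no flat arcs, by Lemma 3. So Lemma 11 gives $\delta_S\to\delta^p$, and this limit does not depend on $S^0$.

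By Lemma 1 and (12), both $\log F_j(S)$ and $\log\tilde F_j(S)$ equal $\kappa_j(x-p_jt)+O(1)$, with $\kappa_j>0$. If $p\ne p_j$, they both tend to the same infinite limit. If $p=p_j$, their difference tends to zero by the choice of $\tilde A_j$. Hence
$$\lim\chi_S=\delta^p\lim\Phi(\cdot\,;\tilde F(S)).$$
Now recover the weights from (4) at a fixed real $z<\alpha_1$. The factor $\delta^p$ cancels. By Lemma 2, $\mathbf y_x^t$ and $\tilde{\mathbf y}_x^t$ have the same limit. ∎

## 7. Resonance, and the rest of Theorem A

**Lemma 12.** *Let $p\in\mathbb R$ and fix $S^0$. As $t\to\infty$ with $x-pt\to\zeta\in\mathbb R$, the functions $\chi_S$ converge to a limit that depends only on $p$, $\zeta$ and $S^0$.*

*Proof.* If $\Gamma^p=\emptyset$, this follows from Lemma 11 and Proposition 10. Otherwise $p$ is rational, so eventually $x-pt=\zeta$. Take two subsequential limits $\chi=e^{\mathcal C[J]}\Phi$ and $\tilde\chi=e^{\mathcal C[\tilde J]}\tilde\Phi$. Suppose that $\hat\chi=\chi-\tilde\chi$ is not identically zero.

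The function $\hat\chi$ satisfies the same linear jump relations as $\chi$ and $\tilde\chi$. These relations are invertible, so $\hat\chi$ vanishes identically on no $\Omega_k$. Define $\hat J$ on $\Gamma^p$ by (10), using $\eta-\tilde\eta$, and put $\hat J=J^p$ elsewhere. Then
$$\phi:=e^{-\mathcal C[\hat J]}\hat\chi=e^{\mathcal C[J-\hat J]}\Phi-e^{\mathcal C[\tilde J-\hat J]}\tilde\Phi$$
has no jumps. The two densities on the right are supported on $\Gamma^p$. So the only possible singularities of $\phi$ are at infinity, at the feet of $\Gamma^p$, and simple poles at the $b_j$.

*At infinity,* (12) and the sub-mean-value inequality show that $\phi$ is bounded. Its limit along $\mathbb R$ is $0$.

*At a simple foot,* the half-circle argument of Proposition 10 applies unchanged, by Lemma 11. So $\phi$ is holomorphic there.

*At a foot $\gamma=\alpha_k=\alpha_{k+1}$,* (9) and Lemma 5 show that $|r|$ stays away from $1$. So near $\gamma$ each density $K\in\{J-\hat J,\tilde J-\hat J\}$ is bounded, and $|\operatorname{Im}K|\le\pi\kappa$ for some $\kappa<1$. Boundedness gives $|\mathcal C[K]|\le C\log(1/d)$ near $\gamma$. By the sub-mean-value inequality, $\phi$ grows at most like a power of $|z-\gamma|^{-1}$, so it is meromorphic at $\gamma$.

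For real $z$,
$$\mathcal C[K](z)=\frac1\pi\int_{\Gamma^p}\big(\operatorname{Re}K\,d\arg(s-z)+\operatorname{Im}K\,d\log|s-z|\big).$$
By Lemma 3, only one arc of $\Gamma^p$ ends at $\gamma$, and it is perpendicular to $\mathbb R$. On an initial piece of it, $\arg(s-z)$ has uniformly bounded variation, and $\log|s-z|$ has variation $\log(1/|z-\gamma|)+O(1)$. So $\phi=O(|z-\gamma|^{-\kappa})$ on $\mathbb R$, and there is no pole.

Thus $\phi$ is rational and vanishes at infinity. Both $\chi$ and $\tilde\chi$ satisfy the limit of the relations in Lemma 9, whose coefficients in $[0,\infty]$ depend only on $p,\zeta,S^0$. Since $e^{\mathcal C[\hat J]}$ is positive at $b_j$ and $c_j$, the function $\phi$ satisfies (5) for some $F\in[0,\infty]^N$. Lemma 2 gives $\phi=0$, a contradiction. ∎

**Proof of Theorem A(2).** Let $\Sigma$ consist of the $p_j$ and the speeds of the flat arcs. For $p\in\Sigma$ and $\zeta$ in the closure of $\mathbb Z+p\mathbb Z$, Lemma 12 and (4) allow us to define
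$$Q_p(\zeta)=\lim_{t\to\infty,\ x-pt\to\zeta}(\mathbf y_x^t-\mathbf w).$$
The carriers converge too. All weights stay in a compact subset of $(0,\infty)$, so $\mathbf w+Q_p(x-pt)$ is a positive solution.

Now suppose $t\to\infty$ and $|x-pt|\to\infty$ for every $p\in\Sigma$. Pass to a subsequence on which $x/t$ converges and each $x-pt$ has constant sign. By Lemma 11, the limit of $\delta_S$ does not depend on $S^0$. Each $F_j(S)$ tends to $0$ or $\infty$, again independently of $S^0$. So $\lim\chi_S$ is the same for all chambers of the cell, and by (4) the weights tend to their vacuum values.

A diagonal argument now gives continuity of $Q_p$ and $Q_p(\pm\infty)=0$. Every sequence with $t\to\infty$ has a subsequence of one of the two kinds just considered. This proves the uniform limit. ∎

For $p\in\Sigma$, let $\chi_S^p$ denote the limits from Lemma 12, with $S$ ranging over the chambers of the row $\mathbf w+Q_p(x)$, $x\in\mathbb Z$. They satisfy (4) on this row.

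**Lemma 13.** *Suppose that, on this row, (4) is also satisfied by the functions $\Phi'_S$ of Lemma 2, for some pairs and some constants $A_j'\in[0,\infty]$. Then $\chi^p_S/\Phi'_S$ does not depend on $S$.*

*Proof.* Fix a nonreal $\lambda$. Each $\Phi'_S(z_i)$ has nonzero limits at both ends of the row. By Lemma 1, the wave functions $e_S(z_i)\Phi'_S(z_i)$ have distinct exponential growth rates, so they form a basis.

By (13), $\chi_S^p(z_k)$ is bounded along the row. So the expansion of $e_S(z_k)\chi_S^p(z_k)$ in this basis contains only the term $i=k$. ∎

**Proof of Theorem A(3).** Let $\Gamma_k$ be flat of speed $p$. Exactly one $d_h$ is nonzero, so (6) and (9) show that $r\not\equiv0$ on $\Gamma_k$.

Suppose $\mathbf y$ converged uniformly to a multi-soliton solution. Then $\mathbf w+Q_p$ would be a limit of translates of that solution, and Lemma 13 would apply. So the jump ratio of $\chi_S^p$ across $\Gamma_k$ would not depend on $S$.

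By (8), at all but countably many points of $\Gamma_k$, the argument of $e_S\Phi'_S$ would then be independent of $S$ modulo $\pi$. But far to the left, the ratio of this function on adjacent chambers tends to $(\alpha_l-z)^{-1}$, which is not real. This is a contradiction. ∎

## 8. Proof of Theorem B

**Part 1.** If $Q_{p_j}\equiv0$, then Lemma 13 with $\Phi'=1$ shows that $\chi_S^{p_j}$ is independent of $S$. By Proposition 10, however, $\chi_S^{p_j}(c_j)$ tends to zero at the right end of the row, where $F_j\to\infty$. It stays away from zero at the left end, where $F_j\to0$ and every other $F_i$ tends to $0$ or $\infty$. So $Q_{p_j}\not\equiv0$.

Next let $x\to+\infty$ at $t=0$. By (7) and Lemma 11 with $p=\infty$,
$$\chi_\infty(z)=\exp\mathcal C\big[\log(1-|r|^2)\big](z)\ \prod_j\frac{z-c_j}{z-b_j}.$$
As $z\to-\infty$, (6) gives $\chi_\infty=1/G_{11}=1+M/(nz)+O(z^{-2})$. The density is integrable, since $r=O(1/z)$. Comparing coefficients of $1/z$ by dominated convergence gives the trace formula
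$$\sum_j(c_j-b_j)=-\frac Mn+\frac1\pi\int_\Gamma\log\frac1{1-|r(s)|^2}\;d\operatorname{Im}s .$$
The integral is positive unless $r\equiv0$. If $r\equiv0$, there are no pairs by Lemma 6. Then $\chi_S\equiv1$ by Proposition 10, and the data are the vacuum by (4). This proves the strict inequality. The statements about $N$ follow because $c_j-b_j<\alpha_n-\alpha_1$.

**Part 2.** Let $n=3$ and $\alpha_1<\alpha_2<\alpha_3$. Consider a column of the vacuum diagram whose entries in one period are zero, except for a $1$ directly above a chamber $S$. By Lagrange interpolation, its coefficient on the $l$-th vacuum wave function is
$$-\frac{f(z_l)}{f'(z_l)\,e_S(z_l)}. \tag{14}$$

Wires $1$ and $3$ cross in every state, by (1). Start from the vacuum and raise the weight of one such crossing by $\epsilon>0$. Then $(G-1)^2=0$, and (14) gives
$$(G^{\pm1})_{ll}=1\mp\epsilon\,\frac{\alpha_2-z_l}{f'(z_l)}.$$
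Since $\Delta_1=G_{11}$ and $\Delta_2=(G^{-1})_{33}$,
$$f'(z)\,\Delta_1(f(z))=f'(z)-\epsilon(\alpha_2-z)<0\quad\text{on }[\alpha_1,\gamma_1],$$
$$f'(z)\,\Delta_2(f(z))=f'(z)+\epsilon(\alpha_2-z)<0\quad\text{on }[\gamma_2,\alpha_3].$$
So these data have $N=0$.

For arbitrary data in a fixed window, (14) shows that each left side is a polynomial of bounded degree, continuous in the data, divided by a fixed power of $f$. By Lemma 5 it has no pole at $\alpha_1$, respectively $\alpha_3$. It is therefore jointly continuous in the data and in $z$ on the closed interval. So both strict inequalities persist for nearby data. ∎
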